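\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcoro}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\omo}{\omega_{\rm orb}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Xr}{X_{\rm reg}}
\newcommand{\Xs}{X_{\rm sing}}
\newcommand{\Xo}{X^{\rm orb}}
\newcommand{\Ur}{U_{\rm reg}}
\newcommand{\Ric}{\operatorname{Ric}}
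\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PSH}{\operatorname{PSH}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Orbifold regularity via a maximum principle]{Orbifold regularity of canonical metrics via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the canonical Monge-Ampère metrics of a compact log terminal Kähler variety are orbifold metrics near every quotient singularity. Guenancia, Pan and P\u{a}un proved this for varieties with a locally trivial algebraic approximation. Our argument does not need that hypothesis. It rests on the Chern-Lu inequality and the divergence theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider a compact Kähler variety $(X,\om_X)$ of dimension $n$ whose singularities are log terminal. A smooth hermitian metric $h$ on $K_X$ determines a finite measure $\mu_h$, cf.\ \eqref{muh}, and we scale $h$ so that its mass is $\int_X\om_X^n$. By \cite{EGZ09}, the equation
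\begin{equation}\label{MA}
(\om_X+dd^c\varphi)^n=\mu_h,\qquad \sup_X\varphi=0
\end{equation}
has exactly one solution $\varphi\in\PSH(X,\om_X)\cap L^\infty(X)$, and $\om:=\om_X+dd^c\varphi$ is a smooth Kähler metric on $\Xr$.

Let $\Xo$ be the open set of points near which $X$ is isomorphic to the quotient of a ball by a finite group. One says that $\om|_{\Xo}$ has orbifold singularities if $\om$ becomes a smooth Kähler metric on these balls. Earlier work establishes this property in the following situations.
\begin{itemize}
\item When $X=\Xo$, Yau's proof \cite{Yau78} can be run on the orbifold, cf.\ \cite{Cam04}.
\item For projective $X$, it is a theorem of Li and Tian \cite{LT19}; see \cite{GP25} for a second proof. Li and Tian use a modification of $X$ which is an orbifold and leaves $\Xo$ untouched. Kollár and Ou \cite{KO25} have since built orbifold modifications of compact complex spaces, but these are only known to be isomorphisms where the orbifold structure is locally trivial.
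\item Guenancia, Pan and P\u{a}un \cite{GPP25} treat the case where $X$ has a locally trivial algebraic approximation, i.e.\ a locally trivial deformation with projective fibers arbitrarily close to $X$.
\end{itemize}

The proof in \cite{GPP25} starts from the Li-Tian theorem on the projective fibers and makes it uniform in the family. For this it uses the strict positivity theorem of \cite{CCH25}, the Green function estimates of \cite{GPSS24,GT25}, a Harnack type inequality from \cite{GP25} and the theory of \eqref{MA} in families. We give a direct proof which uses none of these results. Since $X$ is never deformed, the approximation hypothesis disappears.

\begin{bigthm}\label{thmA}
For every compact log terminal Kähler variety $(X,\om_X)$ and every smooth hermitian metric $h$ on $K_X$, the metric $\om$ defined by \eqref{MA} has orbifold singularities on $\Xo$.
\end{bigthm}

In particular, the Ricci-flat case, also due to \cite{GPP25}, no longer depends on the algebraic approximation theorem of \cite{BGL22}.

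\begin{bigcoro}\label{corB}
If moreover $c_1(K_X)=0$, then the singular Ricci-flat metric in the class $[\om_X]$ is an orbifold Kähler metric on $\Xo$.
\end{bigcoro}

\medskip

\noindent{\bf Strategy of the proof.}
Near a point of $\Xo$, we have to bound $\tr_\om\omo$, where $\omo$ is the flat orbifold metric. The usual test functions would give this bound if they attained their maximum on $\Xr$. We show that it is enough for them to grow at most polynomially near $\Xs$, with an arbitrary exponent.
\begin{enumerate}
\item A resolution of $X$ provides an exhaustion function $\tau$ of $\Xr$ with logarithmic poles. Because $\Xs$ has codimension at least two, $\int_{\Xr}\Delta_\om\tau\,\om^n=0$.
\item The divergence theorem turns this identity into a maximum principle on $\Xr$ for functions bounded by $e^{C(1+\tau)}$, cf.\ Proposition~\ref{max}. This is the main point.
\item The classical Laplacian estimate shows that the traces we consider obey such a bound.
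\item We apply the maximum principle twice. With $e^{-K\varphi}\tr_\om\om_X$, it gives $\om_X\le M\om$, so the derivatives of a smooth cutoff function $\chi$ are bounded with respect to $\om$. With $\chi^2e^{|z|^2}\tr_\om\omo$, it then gives the required estimate.
\end{enumerate}

\begin{rem}
Several ingredients are borrowed. Step (3) is the barrier argument of Tsuji \cite{Tsu88}, with the singular density handled as in \cite{Pau08} and \cite[Appendix~B]{BBEGZ19}. The inequality $\om_X\le M\om$ is a case of the main result of \cite{CCH25}, which followed \cite{GGZ23}; we reprove it with the standard test function, used e.g.\ in \cite{JMR16,GPP25}. The Chern-Lu inequality is combined with integration by parts on singular varieties in \cite{Sze24,GS25,CCH25}, and it is applied to $\tr_\om\omo$ in \cite{GPP25}. The vanishing of intersection numbers behind step (1) is a familiar way to discard exceptional error terms, cf.\ \cite{Gue16}. Finally, the idea of improving a polynomial bound to a uniform one appears for Hermite-Einstein metrics in \cite[Theorem~5.15]{GP25}, see also \cite[\S 3.2]{GP26}, where it is carried out with Green functions. What we add is that Proposition~\ref{max} makes this improvement directly for the singular metric $\om$, with no prior knowledge of its orbifold behavior.
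\end{rem}

\section{Preliminaries}\label{prel}

This section fixes the notation and states the classical results that we use.

\medskip

\noindent{\bf Convention.} The variety $X$ is normal, connected and as in Theorem~\ref{thmA}. Smooth functions and Kähler forms on $X$ are, locally, restrictions of such objects under an embedding in an open subset of $\C^N$. We write $dd^c=i\partial\bar\partial$ and $\Delta_\om=\tr_\om dd^c$. The letter $C$ denotes a positive constant which may change from line to line.

\medskip

If $\sigma$ is a local generator of the line bundle $mK_X$, the measure in \eqref{MA} is given on $\Xr$ by
\begin{equation}\label{muh}
\mu_h=\frac{(i^{mn^2}\sigma\wedge\bar\sigma)^{1/m}}{|\sigma|_{h^{\otimes m}}^{2/m}},
\end{equation}
and it has no mass on $\Xs$. There are constants $A,B>0$ such that
\begin{equation}\label{AB}
\Ric\om\ge-A\om_X\quad\text{and}\quad \operatorname{Bisec}(\om_X)\le B\qquad\text{on }\Xr,
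\end{equation}
where the second inequality means $R(\xi,\bar\xi,\zeta,\bar\zeta)\le B|\xi|^2|\zeta|^2$. Indeed, $X$ is compact, $-\Ric\om$ is the curvature form of the smooth metric $h$, and bisectional curvature decreases on complex submanifolds.

\begin{defi}[Orbifold singularities]\label{orb}
A \emph{uniformizing chart} is a finite Galois cover $p:V\to U$, étale in codimension one, with $V$ open in $\C^n$ and $U$ open in $X$. The union of all such $U$ is $\Xo$. The metric $\om$ has \emph{orbifold singularities} on $\Xo$ if, in each uniformizing chart, $p^*(\om|_{\Ur})$ extends to a smooth Kähler metric on $V$.
\end{defi}

In such a chart, $Z:=p^{-1}(U_{\rm sing})$ has codimension at least two, and $p:V\setminus Z\to\Ur$ is étale by purity of the branch locus. By Hartogs' theorem, $p^*\sigma$ extends across $Z$ without zeros. Hence $p^*\mu_h$ extends to a smooth positive volume form on $V$.

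\subsection{The resolution}
By Hironaka's theorem, there is a sequence of blow-ups $\pi:Y\to X$, isomorphic over $\Xr$, such that $Y$ is smooth and $E:=\pi^{-1}(\Xs)=\bigcup E_i$ is a simple normal crossing divisor. We identify $Y\setminus E$ with $\Xr$. As usual, one can choose numbers $b_i>0$ and hermitian metrics on the bundles $\mathcal O_Y(E_i)$, with curvature forms $\Theta_i$, so that
\[
\om_Y:=\pi^*\om_X-\sum_i b_i\Theta_i
\]
is a Kähler form on $Y$. Let $s_i$ be a section cutting out $E_i$, scaled so that $|s_i|\le1$, and set
\[
\tau:=-\sum_i b_i\log|s_i|^2.
\]
The function $\tau:\Xr\to[0,+\infty)$ is smooth and proper, and
\begin{equation}\label{tau}
dd^c\tau=\sum_i b_i\Theta_i=\om_X-\om_Y\qquad\text{on }\Xr.
\end{equation}

\begin{defi}[Moderate growth]
A function $F:\Xr\to[0,+\infty)$ has \emph{moderate growth} if $F\le e^{C(1+\tau)}$ for some constant $C$.
\end{defi}

\subsection{Three classical results}
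The first one is the construction of $\om$. Since $X$ is log terminal, we have $\pi^*\mu_h=e^g\prod_i|s_i|^{2a_i}\om_Y^n$ with $g\in C^\infty(Y)$ and $a_i>-1$. For $0<\ep\le1$, Yau's theorem \cite{Yau78} provides a Kähler metric $\om_\ep=\pi^*\om_X+\ep\om_Y+dd^c\varphi_\ep$ on $Y$ with
\begin{equation}\label{MAep}
\om_\ep^n=c_\ep e^g\prod_i(|s_i|^2+\ep)^{a_i}\,\om_Y^n,\qquad\sup_Y\varphi_\ep=0,
\end{equation}
where $c_\ep>0$ is a normalizing constant. These densities converge in $L^r$, for some $r>1$, to that of $\pi^*\mu_h$.

\begin{thm}[\cite{EGZ09}; see also \cite{DP10,BEGZ10,BBEGZ19}]\label{EGZ}
The functions $\varphi_\ep$ are uniformly bounded and converge to $\pi^*\varphi$ in $L^1(Y)$ as $\ep\to0$. The current $\om$ is a smooth Kähler metric on $\Xr$.
\end{thm}

The second one is the Chern-Lu inequality, a pointwise computation.

\begin{thm}[\cite{Lu68}; see also {\cite[\S 7]{JMR16}}]\label{CL}
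Let $\alpha$ and $\beta$ be Kähler metrics on a complex manifold. Suppose that $\Ric\alpha\ge-\gamma$ for a $(1,1)$-form $\gamma\ge0$, and that $\operatorname{Bisec}(\beta)\le b$ for a constant $b\ge0$. Then
\[
\Delta_\alpha\log\tr_\alpha\beta\ \ge\ \frac{\langle\Ric\alpha,\beta\rangle_\alpha}{\tr_\alpha\beta}-b\tr_\alpha\beta\ \ge\ -\tr_\alpha\gamma-b\tr_\alpha\beta.
\]
\end{thm}

The third one is the Evans-Krylov theorem for weak solutions.

\begin{thm}[{\cite[Theorem~1.1]{Wan12}}]\label{EK}
Let $u$ be a continuous psh function on an open subset of $\C^n$. If the euclidean Laplacian of $u$ is in $L^\infty$ and $(dd^cu)^n$ is a smooth positive volume form, then $u$ is locally $C^{2,\delta}$ for some $\delta>0$. By Schauder theory, $u$ is then smooth.
\end{thm}

We also use the basic fact that Bedford-Taylor products of closed positive $(1,1)$-currents with bounded local potentials put no mass on proper analytic subsets \cite{BT82}.

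\section{Strict positivity}\label{pos}

\subsection{A maximum principle on the regular locus}
The codimension of $\Xs$ enters through the following identity.

\begin{lem}\label{flux}
The function $\Delta_\om\tau$ belongs to $L^1(\Xr,\om^n)$, and $\displaystyle\int_{\Xr}\Delta_\om\tau\,\om^n=0$.
\end{lem}

\begin{proof}
Since $\varphi$ is bounded, $(\pi^*\om)^{n-1}$ is a closed positive current on $Y$ which is cohomologous to $(\pi^*\om_X)^{n-1}$ and has no mass on $E$. By \eqref{tau}, we have $\Delta_\om\tau\,\om^n=n\sum b_i\Theta_i\wedge\om^{n-1}$ on $\Xr$. The forms $\Theta_i$ are smooth on $Y$, which gives the integrability. Moreover,
\[
\int_{\Xr}\Theta_i\wedge\om^{n-1}=\int_Y\Theta_i\wedge(\pi^*\om)^{n-1}=\int_Y\Theta_i\wedge(\pi^*\om_X)^{n-1}.
\]
By the Poincaré-Lelong formula, the last integral is a multiple of $\int_{E_i}(\pi^*\om_X)^{n-1}$. This is zero, because $\dim\pi(E_i)\le\dim\Xs\le n-2$.
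\end{proof}

\begin{prop}\label{max}
Let $F\ge0$ be a smooth function of moderate growth on $\Xr$, and let $\lambda>0$. If $\Delta_\om\log F>0$ at every point where $F>\lambda$, then $F\le\lambda$ on $\Xr$.
\end{prop}

\begin{proof}
Choose a smooth convex function $\kappa:\R\to\R$ which vanishes on $(-\infty,\log\lambda]$ and satisfies $0<\kappa'\le1$ on $(\log\lambda,+\infty)$. Set $v:=\kappa(\log F)$, with $v=0$ where $F=0$. Then $v$ is smooth on $\Xr$, we have $\Delta_\om v\ge0$ everywhere, and $\Delta_\om v>0$ on $\{F>\lambda\}$.

As $F$ has moderate growth, $v\le N(1+\tau)$ for some $N>0$. The function
\[
\rho:=(N+1)\tau-v\ \ge\ \tau-N
\]
therefore has relatively compact sublevel sets in $\Xr$. If $t$ is a regular value of $\rho$, the gradient of $\rho$ points outward along the boundary of $\{\rho<t\}$, so the divergence theorem gives $\int_{\{\rho<t\}}\Delta_\om\rho\,\om^n\ge0$. In other words,
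\[
\int_{\{\rho<t\}}\Delta_\om v\,\om^n\le(N+1)\int_{\{\rho<t\}}\Delta_\om\tau\,\om^n.
\]
By Sard's theorem we can let $t\to+\infty$ through regular values. The right-hand side tends to $0$ by Lemma~\ref{flux} and dominated convergence. Hence the nonnegative function $\Delta_\om v$ vanishes identically, and $\{F>\lambda\}$ is empty.
\end{proof}

\begin{rem}
The analogous statement on the complement of a divisor is false, as the function $F=1+|z|^2$ on $\mathbb P^1\setminus\{\infty\}$ shows.
\end{rem}

\subsection{Lower bounds for the metric}
The next lemma is the usual Laplacian estimate for \eqref{MAep}. It is often stated only on compact subsets of $\Xr$, so we include the proof.

\begin{lem}\label{rough}
The function $\tr_\om\om_Y$ has moderate growth.
\end{lem}

\begin{proof}
All constants below are independent of $\ep$. Set
\[
T_\ep:=\tr_{\om_\ep}\om_Y,\qquad\psi_\ep:=\sum_{a_i>0}a_i\log(|s_i|^2+\ep),
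\]
and note that $-C\tau\le\psi_\ep\le C$. For every $i$, we have
\[
dd^c\log(|s_i|^2+\ep)\ge-\frac{|s_i|^2}{|s_i|^2+\ep}\,\Theta_i\ge-C\om_Y.
\]
Thus, for $C$ large, the form $\gamma:=C\om_Y+dd^c\psi_\ep$ is semipositive, and \eqref{MAep} gives $\Ric\om_\ep\ge-\gamma$. By Theorem~\ref{CL}, there is $L>1$ such that
\[
\Delta_{\om_\ep}(\log T_\ep+\psi_\ep)\ge-(L-1)T_\ep.
\]
By \eqref{tau}, we also have $dd^c(\varphi_\ep+\tau)=\om_\ep-(1+\ep)\om_Y$ on $Y\setminus E$. Therefore
\[
H_\ep:=\log T_\ep+\psi_\ep-L(\varphi_\ep+\tau)\qquad\text{satisfies}\qquad\Delta_{\om_\ep}H_\ep\ge T_\ep-nL.
\]
The function $H_\ep$ tends to $-\infty$ along $E$, so it has a maximum on $Y\setminus E$, and $T_\ep\le nL$ at that point. Since $\psi_\ep\le C$, $|\varphi_\ep|\le C$ and $\tau\ge0$, it follows that $H_\ep\le C$ everywhere. Hence $\log T_\ep\le C(1+\tau)$, and so $\om_\ep\ge e^{-C(1+\tau)}\om_Y$ on $Y\setminus E$. This inequality passes to the weak limit, which is $\om$ by Theorem~\ref{EGZ}.
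\end{proof}

\begin{prop}\label{strict}
Set $K:=A+B+1$ and $M:=nKe^{K\|\varphi\|_\infty}$, with $A,B$ as in \eqref{AB}. Then $\tr_\om\om_X\le M$ on $\Xr$.
\end{prop}

\begin{proof}
Let $T:=\tr_\om\om_X$ and $F:=e^{-K\varphi}T$. Since $\pi^*\om_X\le C\om_Y$ and $\varphi$ is bounded, $F$ has moderate growth by Lemma~\ref{rough}. Theorem~\ref{CL} gives $\Delta_\om\log T\ge-(A+B)T$, and we have $\Delta_\om\varphi=n-T$. Thus
\[
\Delta_\om\log F\ge T-nK,
\]
which is positive wherever $F>M$. By Proposition~\ref{max}, $F\le M$. As $\varphi\le0$, we get $T\le M$.
\end{proof}

\section{Orbifold singularities}\label{osing}

In this section, $p:V\to U$ is a uniformizing chart such that $V$ is the unit ball of $\C^n$ and the Galois group is contained in $\mathrm U(n)$. The function $|z|^2$ descends to a function $q:U\to[0,1)$, smooth on $\Ur$, and
\[
\omo:=dd^cq
\]
is a flat Kähler metric on $\Ur$.

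Fix a smooth function $\chi:X\to[0,1]$ with compact support in $U$ and equal to $1$ near $p(0)$. Since $\chi$ extends smoothly under local embeddings, there is $D>0$ such that
\begin{equation}\label{D}
\chi^2dd^c\log\chi^2=2\chi\,dd^c\chi-2i\partial\chi\wedge\bar\partial\chi\ge-D\om_X\qquad\text{on }\Xr\cap\{\chi>0\}.
\end{equation}

\begin{lem}\label{cauchy}
We have $\omo\le e^{C(1+\tau)}\om_Y$ on $\Xr\cap\supp\chi$.
\end{lem}

\begin{proof}
Cover the compact set $\pi^{-1}(\supp\chi)$ by finitely many coordinate charts in $\pi^{-1}(U)$, on which $\om_Y$ is comparable to the euclidean metric. The functions $|s_i|$ are Lipschitz and at most $1$. So there is $c>0$ such that each $y\in\pi^{-1}(\supp\chi)\setminus E$ is the center, in one of these charts, of a ball $W$ disjoint from $E$ and of radius
\[
r(y):=c\prod_i|s_i(y)|\ge e^{-C(1+\tau(y))}.
\]
As $W$ is simply connected and $p$ is étale over $\Ur$, the inclusion $W\subset\Ur$ lifts to a holomorphic map $\ell:W\to V$, and $\omo=dd^c|\ell|^2$ on $W$. Since $|\ell|<1$, the Cauchy estimates give $\omo\le Cr(y)^{-2}\om_Y$ at $y$.
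\end{proof}

\begin{prop}\label{orbest}
With $A$, $D$ and $M$ as above, we have
\[
\chi^2\tr_\om\omo\le e\,(A+D)M\qquad\text{on }\Ur.
\]
\end{prop}

\begin{proof}
Let $f:=\tr_\om\omo$. The function $F:=\chi^2e^qf$, extended by zero, is smooth on $\Xr$. It has moderate growth by Lemmas~\ref{rough} and~\ref{cauchy}. On $\Xr\cap\{\chi>0\}$, we have
\[
\Delta_\om\log f\ge-A\tr_\om\om_X,\qquad\Delta_\om\log\chi^2\ge-\frac{D}{\chi^2}\tr_\om\om_X,\qquad\Delta_\om q=f.
\]
The first inequality is Theorem~\ref{CL} for the flat metric $\beta=\omo$, and the second is the trace of \eqref{D}. Add the three relations, and use $\tr_\om\om_X\le M$ from Proposition~\ref{strict}, together with $\chi\le1$ and $q\le1$. This yields
\[
\Delta_\om\log F\ \ge\ f-\frac{(A+D)M}{\chi^2}\ \ge\ \frac1{\chi^2}\Big(\frac Fe-(A+D)M\Big).
\]
Proposition~\ref{max} now applies with $\lambda=e(A+D)M$, and gives $\chi^2f\le F\le\lambda$.
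\end{proof}

\begin{rem}
The bound is explicit in $n$, $A$, $B$, $D$ and $\|\varphi\|_\infty$. The corresponding estimate in \cite[Proposition~4.2]{GPP25} assumes that $\tr_\om\omo$ is already known to be bounded, and its constant also depends on an integral bound for the Green function of $\om$.
\end{rem}

\section{Applications}

It remains to pass from Proposition~\ref{orbest} to smoothness. This step is standard, and is the same as in \cite{GPP25}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $p:V\to U$ be a uniformizing chart and let $z_0\in V$. We must show that $p^*\om$ is a smooth Kähler metric near $z_0$. Replace the Galois group by the stabilizer of $z_0$, linearize its action by Cartan's lemma, and shrink $V$. We are then in the setting of Section~\ref{osing}, with $z_0=0$.

Let $V'\Subset V$ be a small ball around $0$ on which $\chi\circ p=1$ and $p^*\om=dd^cu$ for a bounded psh function $u$. Set $\om_V:=dd^c|z|^2$. By Proposition~\ref{orbest}, the eigenvalues of $dd^cu$ with respect to $\om_V$ are bounded below by a positive constant on $V'\setminus Z$. Their product is $p^*\mu_h/\om_V^n$, which extends to a smooth positive function on $V$. So they are also bounded above, and on $V'\setminus Z$ we have
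\begin{equation}\label{final}
C^{-1}\om_V\le dd^cu\le C\om_V,\qquad(dd^cu)^n=p^*\mu_h.
\end{equation}
Since $u$ is bounded, neither $dd^cu$ nor $(dd^cu)^n$ has mass on $Z$. Hence \eqref{final} holds on all of $V'$ in the sense of currents. In particular, the euclidean Laplacian of $u$ is in $L^\infty(V')$, and so $u$ is continuous. By Theorem~\ref{EK}, $u$ is smooth on $V'$, and by \eqref{final}, $dd^cu$ is a Kähler metric there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
The singular Ricci-flat metric in $[\om_X]$ is obtained by taking $h$ flat in \eqref{MA}, so Theorem~\ref{thmA} applies to it.
\end{proof}

\end{document}
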